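\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfb}{{\mathbf b}}
\newcommand{\bfp}{{\mathbf p}}
\newcommand{\bfu}{{\mathbf u}}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\bfw}{{\mathbf w}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfy}{{\mathbf y}}
\newcommand{\bfz}{{\mathbf z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[The orbit intersection problem via Skolem's method]{The orbit intersection problem for linear spaces and semiabelian varieties via Skolem's method}
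\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical Mordell-Lang problem, intersections of orbits, Skolem's method, semiabelian varieties}

\begin{abstract}
Ghioca and Nguyen proved that the times at which finitely many infinite orbits meet form a finite union of one-parameter progressions, for affine maps and for self-maps of semiabelian varieties in characteristic $0$, provided that no eigenvalue of the linear parts is a root of unity. Their proof depends on the Subspace Theorem. We give a short proof of both results, in full generality, that uses no diophantine approximation. Two orbits that meet infinitely often lie on $p$-adic arcs that locally coincide. Comparing Wronskian matrices shows that the change of parameter between the arcs is either linear or given by a single three-term exponential equation. Apart from textbook facts, we use only the Skolem-Mahler-Lech theorem.
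\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\{0,1,2,\ldots\}$, and we fix an algebraically closed field $K$ of characteristic $0$. A \emph{progression} in $\N_0^r$ is a set $\{k\bfa+\bfb\colon k\in\N_0\}$ with $\bfa,\bfb\in\N_0^r$; in particular, a single point is a progression. The $n$-th iterate of a self-map $f$ is written $f^n$. A point $x$ is \emph{$f$-preperiodic} if $f^m(x)=f^n(x)$ for some $m\neq n$.

The Dynamical Mordell-Lang Conjecture asserts that the times at which an orbit visits a closed subvariety form a finite union of progressions in $\N_0$ (see \cite{BGT16}). When several maps are iterated independently, a basic analogue is the \emph{orbit intersection problem}, stated in \cite[Question~1.1]{GN}.

\begin{question}\label{question}
Let $\Phi_1,\ldots,\Phi_r$ be self-maps of a variety $X$ over $K$, and suppose that $x_i\in X(K)$ is not $\Phi_i$-preperiodic for $1\le i\le r$. Under which conditions do the solutions of $\Phi_1^{n_1}(x_1)=\cdots=\Phi_r^{n_r}(x_r)$ form a finite union of progressions in $\N_0^r$?
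\end{question}

Intersections of orbits of nonlinear polynomials in one variable were described by Ghioca, Tucker, and Zieve \cite{GTZ08,GTZ12}, and a recent preprint of Pakovich \cite{Pak} treats rational functions. Group endomorphisms of semiabelian varieties with diagonalizable differentials were studied in \cite{GTZ11}. For positive characteristic, where the answer takes a different form, see \cite{Rou}.

\emph{Our purpose is to give a simpler proof of the two theorems of Ghioca and Nguyen on Question~\ref{question}.} The first is \cite[Theorem~1.4]{GN}.

\begin{theorem}[Ghioca-Nguyen]\label{thm:semiabelian}
Let $X$ be a semiabelian variety over $K$. Consider $r\geq 2$ self-maps $\Phi_i(x)=\Psi_i(x)+y_i$ of $X$, with $\Psi_i\in\End(X)$ and $y_i\in X(K)$, and points $x_1,\ldots,x_r\in X(K)$. Suppose that, for each $i$, the point $x_i$ is not $\Phi_i$-preperiodic and the differential $D\Psi_i$ at the origin has no root of unity among its eigenvalues. Then
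$$S=\{(n_1,\ldots,n_r)\in\N_0^r\colon \Phi_1^{n_1}(x_1)=\cdots=\Phi_r^{n_r}(x_r)\}$$
is a finite union of progressions.
\end{theorem}

Every morphism $X\to X$ has the form considered here. As in \cite{GN}, we derive Theorem~\ref{thm:semiabelian} from its counterpart for linear spaces, which is \cite[Theorem~1.6]{GN}.

\begin{theorem}[Ghioca-Nguyen]\label{thm:affine}
Consider $r\geq 2$ affine maps $f_i\colon K^N\to K^N$, with linear parts $A_i$, and points $\bfp_1,\ldots,\bfp_r\in K^N$. Suppose that, for each $i$, the point $\bfp_i$ is not $f_i$-preperiodic and $A_i$ has no root of unity among its eigenvalues. Then
$$S=\{(n_1,\ldots,n_r)\in\N_0^r\colon f_1^{n_1}(\bfp_1)=\cdots=f_r^{n_r}(\bfp_r)\}$$
is a finite union of progressions.
\end{theorem}

An example in \cite{GN} shows that the condition on eigenvalues cannot be dropped: the orbit of $0$ under $x\mapsto x+1$ meets the orbit of $1$ under $x\mapsto 2x$ exactly at the times $(2^n,n)$.

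The proof of Theorem~\ref{thm:affine} in \cite{GN}, the only earlier one that we know, puts the matrices in Jordan form. It applies Laurent's theorem on common values of linear recurrences \cite[Theorem~11.2]{Sch03}, a consequence of the Subspace Theorem, to individual coordinates, and then matches the degrees of the polynomials coming from the Jordan blocks. The passage to Theorem~\ref{thm:semiabelian} uses a model of $X$ over $\Z_p$, its exponential map, and the dynamical Mordell-Lang theorem for \'etale maps.

We keep the first and last steps of that proof of Theorem~\ref{thm:affine}: we center each map at its fixed point, and we apply the Skolem-Mahler-Lech theorem once the solutions are confined to lines. In between, we interpolate two orbits by $p$-adic arcs $\bfx(s)$ and $\bfy(t)$. Near an accumulation point of the solutions we have $\bfx=\bfy\circ\phi$ for an analytic function $\phi$. Differentiating gives the matrix identity \eqref{eq:key} below, whose trace is the equation $\phi''/\phi'=a-b\phi'$. This equation can be integrated explicitly, in every dimension and whatever the Jordan forms are. The only number-theoretic results we quote are the Skolem-Mahler-Lech theorem and Dirichlet's unit theorem. Theorem~\ref{thm:semiabelian} then follows by working in a finitely generated subgroup of $X(K)$.

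Several of the tools are borrowed. The $p$-adic interpolation is Skolem's \cite{Sko34}; it was extended to nonlinear dynamics by Bell \cite{Bel06} and is standard for a single orbit \cite{BGT16}. The trace of \eqref{eq:key} is the logarithmic derivative of the classical rule for changing the variable in a Wronskian. Placing an orbit in a finitely generated group, and handling torsion by periodicity, is a device used in \cite{GT,BG}. What we add is the comparison of the two arcs in Subsection~\ref{subsec:arcs}, which replaces Laurent's theorem and the analysis of Jordan blocks.

Section~\ref{sec:diophantine} treats the scalar equation produced by this comparison. We prove Theorem~\ref{thm:affine} in Section~\ref{sec:affine} and Theorem~\ref{thm:semiabelian} in Section~\ref{sec:semiabelian}.

\section{Some diophantine equations in two unknowns}\label{sec:diophantine}

\subsection{Two classical results}
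For the following theorem, see \cite{Lec53}.

\begin{theorem}[Skolem-Mahler-Lech]\label{thm:SML}
If $(u_k)_{k\in\N_0}$ is a linear recurrence sequence in a field of characteristic $0$, then $\{k\colon u_k=0\}$ is a finite union of progressions in $\N_0$.
\end{theorem}

The next lemma is a special case of Thue's theorem. We recall Skolem's argument (compare \cite[Chapter~4]{BS66}), which needs no diophantine approximation.

\begin{lemma}\label{lem:cubic}
For $c_1,c_2\in\Q^*$, the equation $y^3-c_1x^3=c_2$ has only finitely many solutions $(x,y)\in\Z^2$.
\end{lemma}

\begin{proof}
Multiplying by the cube of an integer and rescaling $y$, we may assume $c_1,c_2\in\Z$. Let $\theta$ be the real cube root of $c_1$. If $\theta\in\Z$, the lemma holds because only finitely many pairs of cubes differ by $c_2$.

Otherwise $F=\Q(\theta)$ is a cubic field with one real embedding. By Dirichlet's theorem, its units are the numbers $\pm\varepsilon^k$ with $k\in\Z$, for some $\varepsilon\neq\pm1$. The algebraic integer $y-\theta x$ has norm $c_2$, so it generates one of finitely many ideals. Hence $y-\theta x=\xi\varepsilon^k$ with $\xi$ in a finite subset of $F^*$. Since $\Tr\theta=\Tr\theta^2=0$, we get $\Tr(\theta\xi\varepsilon^k)=0$.

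Suppose that, for some $\xi$, this holds for infinitely many $k$. After inverting $\varepsilon$ if necessary, Theorem~\ref{thm:SML} gives $k_0\in\N_0$ and $h\in\N$ with $\Tr(\theta\xi\varepsilon^{k_0}\varepsilon^{hj})=0$ for all $j\in\N_0$. The unit $\varepsilon^h$ is irrational, so its powers span $F$ over $\Q$. This contradicts the non-degeneracy of the trace form.
\end{proof}

\subsection{A consequence}
By a \emph{line} we mean an affine line in $\Q^2$. To show that a set of pairs $(m,n)\in\N_0^2$ lies on finitely many lines, we may discard finitely many pairs. We may also \emph{pass to residue classes} modulo any $E\in\N$, that is, substitute $(Em+i,En+j)$ for $(m,n)$ and treat each choice of $0\le i,j<E$ separately.

The reduction of an exponential equation to a Thue equation in the next proof is classical; compare \cite{Pol18}.

\begin{proposition}\label{prop:scalar}
Let $\alpha,\beta,c_1,c_2$ be non-zero elements of a field of characteristic $0$. Suppose that $\alpha$ and $\beta$ are not roots of unity and that $\alpha^q,\beta^q\in\Q$ for some $q\in\N$. Then the solutions $(m,n)\in\N_0^2$ of
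$$\beta^n=c_1\alpha^m+c_2$$
lie on finitely many lines.
\end{proposition}

\begin{proof}
Passing to residue classes modulo $3q$, we may assume $\alpha=\alpha_0^3$ and $\beta=\beta_0^3$ with $\alpha_0,\beta_0\in\Q$. Each coordinate of a solution determines the other. We may assume that there are two solutions, and solving for $c_1,c_2$ then shows that $c_1,c_2\in\Q$.

If $v_\ell(\alpha)<0$ for some prime $\ell$, then every solution with $m$ large lies on the line $n\,v_\ell(\beta)=m\,v_\ell(\alpha)+v_\ell(c_1)$. If $v_\ell(\beta)<0$, the same is true for $n$ large. In the remaining case $\alpha_0,\beta_0\in\Z$, and Lemma~\ref{lem:cubic} with $(x,y)=(\alpha_0^m,\beta_0^n)$ leaves only finitely many solutions.
\end{proof}

\section{Proof of Theorem~\ref{thm:affine}}\label{sec:affine}

\subsection{Three reductions}\label{subsec:reductions}
As no $\bfp_i$ is preperiodic, a point of $S$ is determined by any one of its coordinates. For $2\le i\le r$, let $S_i$ be the image of $S$ under $(n_1,\ldots,n_r)\mapsto(n_1,n_i)$.

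First, \emph{it is enough to show that each $S_i$ lies on finitely many lines}. Suppose that this holds. A line that is horizontal, vertical, or of negative slope contains only finitely many points of $S_i$. So, apart from a finite set, $S$ is covered by finitely many non-empty sets
$$\{(n_1,\ldots,n_r)\in\N_0^r\colon n_i=\rho_in_1+\tau_i\text{ for }2\le i\le r\},\qquad \rho_i\in\Q_{>0},\ \tau_i\in\Q.$$
Such a set is a progression $\{k\bfa+\bfb\colon k\in\N_0\}$: take for $\bfb$ its point with least $n_1$, and for $\bfa$ the least positive multiple of $(1,\rho_2,\ldots,\rho_r)$ in $\Z^r$. The point $k\bfa+\bfb$ belongs to $S$ exactly when all the vectors
$$f_i^{a_ik+b_i}(\bfp_i)-f_1^{a_1k+b_1}(\bfp_1)$$
vanish. Their coordinates are linear recurrence sequences in $k$. Finite unions of progressions in $\N_0$ are closed under intersection, so Theorem~\ref{thm:SML} gives the conclusion of Theorem~\ref{thm:affine}.

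Second, \emph{we pass to invertible linear maps}. Since $A_i-I$ is invertible, $f_i$ has a fixed point $\bfz_i$. Write $K^N=\im(A_i^N)\oplus\ker(A_i^N)$, and let $\bfu_i$ be the component of $\bfp_i-\bfz_i$ in the first summand. Let $B_i$ act as $A_i$ on the first summand and as multiplication by $2$ on the second. Then $f_i^n(\bfp_i)=\bfz_i+B_i^n\bfu_i$ for $n\geq N$, and $\bfu_i\ne0$ because $\bfp_i$ is not preperiodic. Thus all but finitely many points of $S_i$ lie in a set
\begin{equation}\label{eq:Z}
Z=\{(m,n)\in\N_0^2\colon A^m\bfu=B^n\bfv+\bfw\}
\end{equation}
whose data satisfy
\begin{equation}\label{eq:hyp}
\bfu,\bfv\neq 0,\qquad A,\ B,\ A^k-I,\ B^k-I\text{ are invertible for all }k\in\N.
\end{equation}

Third, \emph{we may take these data to be defined over $\Q$}, by a standard specialization argument. Let $R\subset K$ be the $\Q$-algebra generated by the entries of $A,B,\bfu,\bfv,\bfw$ and the eigenvalues of $A$ and $B$. By Noether normalization, $R$ is generated by finitely many elements, say $D$, as a module over a polynomial subalgebra $P$. Choose $E\in\N$ with $\zeta^E=1$ for every root of unity $\zeta$ of degree at most $D$ over $\Q$. Let $h\in R\setminus\{0\}$ be the product of $\det\bigl(AB(A^E-I)(B^E-I)\bigr)$, a non-zero entry of $\bfu$, and a non-zero entry of $\bfv$.

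Being integral over $P$, the element $h$ divides some non-zero $h_0\in P$. Choose a homomorphism $P\to\Q$ that does not kill $h_0$, and extend it by integrality to $\sigma\colon R\to\overline{\Q}$. Then $F=\sigma(R)$ is a number field of degree at most $D$ containing the eigenvalues of $\sigma(A)$ and $\sigma(B)$. Since $\sigma(h)\neq0$, applying $\sigma$ preserves \eqref{eq:hyp}, and it can only enlarge $Z$. Finally we regard $F^N$ as a vector space over $\Q$, which changes $N$ but affects neither $Z$ nor \eqref{eq:hyp}.

We are left with the following statement.

\begin{theorem}\label{thm:lines}
If $A,B\in M_N(\Q)$ and $\bfu,\bfv,\bfw\in\Q^N$ satisfy \eqref{eq:hyp}, then the set $Z$ in \eqref{eq:Z} lies on finitely many lines.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lines}}\label{subsec:arcs}
Fix a prime $p>N+1$ such that $A,B\in\GL_N(\Z_p)$. Passing to residue classes modulo the order of $\GL_N(\Z/p\Z)$ preserves \eqref{eq:hyp}, so we may assume $A\equiv B\equiv I\pmod p$. Since $p$ is odd, the matrices
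$$L=\log A,\qquad M=\log B$$
are defined, lie in $pM_N(\Z_p)$, and satisfy $e^L=A$ and $e^M=B$. They are invertible, because a vector killed by $L$ or $M$ is fixed by $A$ or $B$. Linear subspaces of $M_N(\Q_p)$ are closed, so $\Q_p[L]=\Q_p[A]$ and $\Q_p[M]=\Q_p[B]$. For $s,t\in\Z_p$, put
$$\bfx(s)=e^{sL}\bfu,\qquad \bfy(t)=e^{tM}\bfv+\bfw.$$
These functions are analytic, their derivatives never vanish, and $Z$ is the set of $(m,n)\in\N_0^2$ with $\bfx(m)=\bfy(n)$.

Below, a function is \emph{analytic at $s_0$} if it is given near $s_0$ by a convergent power series in $s-s_0$ over $\Q_p$. Identities between such functions are meant to hold near $s_0$. With this convention, a function with zero derivative is constant.

\begin{proposition}\label{prop:arcs}
Let $\phi$ be analytic at $s_0\in\Z_p$, with values in $\Z_p$, and suppose that $\bfx=\bfy\circ\phi$. If $\phi'$ is not constant, then
\begin{equation}\label{eq:integrated}
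e^{b\phi(s)}=c_1e^{as}+c_2
\end{equation}
for some $c_1,c_2\in\Q_p^*$ and some non-zero $a,b\in p\Z_p$. Moreover, $e^{qa},e^{qb}\in\Q$ for some $q\in\N$.
\end{proposition}

\begin{proof}
Put $\lambda=\phi'$. From $\bfx'=\lambda\cdot(\bfy'\circ\phi)$ we see that $\lambda$ does not vanish. By induction on $k\geq1$, there are analytic functions $g_{jk}$ such that
\begin{equation}\label{eq:chain}
\bfx^{(k)}=\lambda^k\cdot(\bfy^{(k)}\circ\phi)+\sum_{j=1}^{k-1}g_{jk}\cdot(\bfy^{(j)}\circ\phi).
\end{equation}

Let $W=\Q_p[L]\bfu$ and $d=\dim W\ge 1$. We have $\bfx^{(k)}(s)=(Le^{sL})L^{k-1}\bfu$, and $Le^{sL}$ restricts to an automorphism of $W$. So for each $s$ the vectors $\bfx^{(k)}(s)$ with $k\geq 1$ span $W$, and the first $d$ of them form a basis. Likewise, the vectors $\bfy^{(k)}(t)$ with $k\geq1$ span $\Q_p[M]\bfv$. By \eqref{eq:chain} these two spans agree, so $W=\Q_p[M]\bfv$. For the rest of the proof, we restrict $L$ and $M$ to $W$ and write everything in a fixed basis of $W$.

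Let $G$ and $H$ be the $d\times d$ matrices with columns $\bfx^{(k)}$ and $\bfy^{(k)}\circ\phi$, respectively, for $1\le k\le d$. Then $G$ is invertible and
$$G'=LG,\qquad H'=\lambda MH,\qquad G=HU,$$
where, by \eqref{eq:chain}, $U$ is upper triangular with diagonal $\lambda,\lambda^2,\ldots,\lambda^d$. Differentiating $G=HU$ gives $LG=\lambda MG+GU^{-1}U'$, that is,
\begin{equation}\label{eq:key}
G^{-1}(L-\lambda M)G=U^{-1}U'.
\end{equation}
The right side is upper triangular, and its $k$-th diagonal entry is $k\lambda'/\lambda$. Put
$$q=\frac{d(d+1)}{2},\qquad a=\frac{\Tr L}{q},\qquad b=\frac{\Tr M}{q}.$$
Taking first the trace and then the determinant of \eqref{eq:key}, we get
\begin{equation}\label{eq:trace det}
\lambda'/\lambda=a-b\lambda,\qquad \det(L-\lambda M)=d!\,(a-b\lambda)^d.
\end{equation}
Since $\lambda$ is not constant, it takes infinitely many values, so the second equation is an identity of polynomials in $\lambda$. Its constant and leading coefficients give $d!\,a^d=\det L$ and $d!\,b^d=\det M$. Hence $a,b\neq0$. Also $a,b\in p\Z_p$, because $p\nmid q$ and the eigenvalues of $L$ and $M$ have absolute value at most $|p|_p$.

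By the first equation in \eqref{eq:trace det}, the function $\lambda e^{b\phi-as}$ has zero derivative, so it is a constant $c\ne0$. Thus $(e^{b\phi})'=bc\,e^{as}$, which gives \eqref{eq:integrated} with $c_1=bc/a$. If $c_2$ were $0$, then $\lambda$ would be the constant $a/b$.

Finally, $e^{qa}=e^{\Tr L}=\det(A|_W)$. This number is rational, since $A$ is a rational matrix and $W=\Q_p[A]\bfu$ is spanned by rational vectors. The same argument with $W=\Q_p[B]\bfv$ shows that $e^{qb}\in\Q$.
\end{proof}

We can now prove Theorem~\ref{thm:lines}. As $\Z_p^2$ is compact, it suffices to show that every $(s_0,t_0)\in\Z_p^2$ has a neighborhood in which the points of $Z$ lie on finitely many lines. This is clear unless $(s_0,t_0)$ is an accumulation point of $Z$, so assume that it is one. Then $\bfx(s_0)=\bfy(t_0)$ by continuity.

Choose a coordinate $y_j$ of $\bfy$ with $y_j'(t_0)\neq0$, and let $x_j$ be the corresponding coordinate of $\bfx$. By the inverse function theorem \cite[Part~II, Chapter~II]{Ser92}, $y_j$ maps a neighborhood of $t_0$ bijectively onto a neighborhood of $y_j(t_0)$, with analytic inverse. So $\phi=y_j^{-1}\circ x_j$ is analytic at $s_0$, and
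$$n=\phi(m)\quad\text{for all $(m,n)\in Z$ close to $(s_0,t_0)$.}$$
In particular, these pairs have distinct first coordinates, which therefore accumulate at $s_0$. These coordinates are zeros of the analytic function $\bfx-\bfy\circ\phi$, so $\bfx=\bfy\circ\phi$ near $s_0$.

If $\phi'$ is constant, the points of $Z$ close to $(s_0,t_0)$ are collinear over $\Q_p$, hence over $\Q$. Otherwise, Proposition~\ref{prop:arcs} shows that they satisfy $\beta^n=c_1\alpha^m+c_2$, where $\alpha=e^a$, $\beta=e^b$, and $\alpha^q,\beta^q\in\Q$. Neither $\alpha$ nor $\beta$ is a root of unity, because $a,b\ne0$ and the exponential is injective on $p\Z_p$. By Proposition~\ref{prop:scalar}, these points lie on finitely many lines. This proves Theorem~\ref{thm:lines}, and with it Theorem~\ref{thm:affine}. \qed

\section{Proof of Theorem~\ref{thm:semiabelian} and further remarks}\label{sec:semiabelian}

\subsection{Proof of Theorem~\ref{thm:semiabelian}}
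The additive group of $\End(X)$ is finitely generated. Indeed, if $T$ is the maximal torus of $X$, then $\End(X)$ embeds in $\End(T)\times\End(X/T)$, because there are no non-zero homomorphisms in either direction between a torus and an abelian variety. Hence the $\End(X)$-submodule $\Gamma\subset X(K)$ generated by all the $x_i$ and $y_i$ is a finitely generated abelian group. It is stable under every $\Phi_i$.

Each $\Phi_i$ induces an affine map $f_i$ of $V=\Gamma\otimes\Q$, whose linear part $A_i$ is induced by $\Psi_i$. For $k\in\N$, the endomorphism $\Psi_i^k-\id$ has invertible differential, so its kernel is finite. Therefore $A_i^k-I$ is injective on $V$, and no eigenvalue of $A_i$ is a root of unity. The kernel of $\Gamma\to V$ is the finite group $\Gamma_{\rm tor}$, so the image $\bfp_i$ of $x_i$ is not $f_i$-preperiodic. By Theorem~\ref{thm:affine}, applied to $V\otimes_\Q K$, the set
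$$S'=\{(n_1,\ldots,n_r)\in\N_0^r\colon f_1^{n_1}(\bfp_1)=\cdots=f_r^{n_r}(\bfp_r)\}\supseteq S$$
is a finite union of progressions.

Let $E=\#\Gamma_{\rm tor}$, so that $\Gamma_{\rm tor}\cap E\Gamma=0$. A tuple in $S'$ then belongs to $S$ if and only if the points $\Phi_i^{n_i}(x_i)$ have the same image in $\Gamma/E\Gamma$. Each $\Phi_i$ induces a self-map of this finite set. So along any progression $\{k\bfa+\bfb\colon k\in\N_0\}\subseteq S'$, membership in $S$ is an eventually periodic condition on $k$. Hence $S$ is a finite union of progressions. \qed

\subsection{Further remarks}

\begin{remark}
The scalar equation of Proposition~\ref{prop:scalar} occurs in every dimension. Let $\alpha,\beta\in\Q^*\setminus\{\pm1\}$ and $c\in\Q^*$, and embed the affine line in $K^N$ by $z\mapsto(z,z^2,\ldots,z^N)$. The maps $z\mapsto\alpha z$ and $z\mapsto\beta(z+c)-c$ extend to affine maps of $K^N$, whose linear parts have eigenvalues $\alpha,\ldots,\alpha^N$ and $\beta,\ldots,\beta^N$. The orbits starting at $z=1$ and $z=1-c$ meet exactly when $\beta^n=\alpha^m+c$. Any proof of Theorem~\ref{thm:affine} must therefore deal with such equations.
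\end{remark}

\begin{remark}
Like the proof in \cite{GN}, ours is not effective. Neither the compactness argument nor Theorem~\ref{thm:SML} bounds the size of the finitely many points of $S$ that lie outside the infinite progressions.
\end{remark}

\begin{thebibliography}{BGT16}

\bibitem[Bel06]{Bel06}
J.~P.~Bell, \textit{A generalised Skolem-Mahler-Lech theorem for affine varieties}, J. Lond. Math. Soc. (2) \textbf{73} (2006), 367--379.

\bibitem[BG]{BG}
J.~P.~Bell and D.~Ghioca, \textit{Intersections of orbits of self-maps with subgroups in semiabelian varieties}, arXiv:2210.03152.

\bibitem[BGT16]{BGT16}
J.~P.~Bell, D.~Ghioca, and T.~J.~Tucker, \textit{The Dynamical Mordell-Lang Conjecture}, Mathematical Surveys and Monographs \textbf{210}, American Mathematical Society, Providence, RI, 2016.

\bibitem[BS66]{BS66}
Z.~I.~Borevich and I.~R.~Shafarevich, \textit{Number Theory}, Academic Press, New York, 1966.

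\bibitem[GN]{GN}
D.~Ghioca and K.~D.~Nguyen, \textit{The orbit intersection problem for linear spaces and semiabelian varieties}, arXiv:1604.02529.

\bibitem[GT]{GT}
D.~Ghioca and T.~J.~Tucker, \textit{Mordell-Lang and Skolem-Mahler-Lech theorems for endomorphisms of semiabelian varieties}, arXiv:0710.1669.

\bibitem[GTZ08]{GTZ08}
D.~Ghioca, T.~J.~Tucker, and M.~E.~Zieve, \textit{Intersections of polynomial orbits, and a dynamical Mordell-Lang conjecture}, Invent. Math. \textbf{171} (2008), 463--483.

\bibitem[GTZ11]{GTZ11}
D.~Ghioca, T.~J.~Tucker, and M.~E.~Zieve, \textit{The Mordell-Lang question for endomorphisms of semiabelian varieties}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 645--666.

\bibitem[GTZ12]{GTZ12}
D.~Ghioca, T.~J.~Tucker, and M.~E.~Zieve, \textit{Linear relations between polynomial orbits}, Duke Math. J. \textbf{161} (2012), 1379--1410.

\bibitem[Lec53]{Lec53}
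C.~Lech, \textit{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem[Pak]{Pak}
F.~Pakovich, \textit{On intersections of orbits of rational functions}, arXiv:2612.39473.

\bibitem[P\'ol18]{Pol18}
G.~P\'olya, \textit{Zur arithmetischen Untersuchung der Polynome}, Math. Z. \textbf{1} (1918), 143--148.

\bibitem[Rou]{Rou}
S.~S.~Rout, \textit{The orbit intersection problem in positive characteristic}, arXiv:2102.04073.

\bibitem[Sch03]{Sch03}
W.~M.~Schmidt, \textit{Linear recurrence sequences}, Diophantine Approximation (Cetraro, 2000), Lecture Notes in Math. \textbf{1819}, Springer, Berlin, 2003, 171--247.

\bibitem[Ser92]{Ser92}
J.-P.~Serre, \textit{Lie Algebras and Lie Groups}, 2nd ed., Lecture Notes in Math. \textbf{1500}, Springer, Berlin, 1992.

\bibitem[Sko34]{Sko34}
Th.~Skolem, \textit{Ein Verfahren zur Behandlung gewisser exponentialer Gleichungen und diophantischer Gleichungen}, C. R. 8e Congr\`es Math. Scand. (Stockholm, 1934), 163--188.

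\end{thebibliography}
\end{document}
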